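\documentclass[a4paper]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb{R}}

\title[Circumcenters and conformal deformations]{Circumcenters and infinitesimal conformal deformations of triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Pinkall showed that, under a rigidity assumption, the infinitesimal conformal deformations of a triangulated sphere in space are parametrized by the change in mean curvature half-density. We give a short proof. On each face, a conformal deformation is a Euclidean motion plus a motion of the vertices along the radii of the circumcircle. This yields their description of conformal deformations by scale factors and face rotations. The parametrization then follows from the Schl\"afli formula by counting equations.
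\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question of rigidity theory asks how a polyhedral surface can move in space and which quantities control the motion. With its edge lengths held fixed, a triangulated sphere usually admits no infinitesimal deformations besides Euclidean motions. This was shown by Dehn \cite{Dehn} for convex polyhedra and by Gluck \cite{Gluck} for generic ones. Many more deformations appear if only a discrete conformal structure is held fixed.

The notion of conformality used here is vertex scaling \cite{RW,Luo}, in which the length of each edge $\{ij\}$ may be multiplied by $e^{(u_i+u_j)/2}$ for a function $u$ on the vertices. Its invariants are the length cross-ratios \cite{SSP,BPS}. We only need its linearization.

\begin{definition}\label{def:conf}
Let $f:V\to\R^3$ be a realization of a triangulated surface. An infinitesimal deformation $\dot f:V\to\R^3$ is \textbf{conformal} with \textbf{scale factor} $u:V\to\R$ if on every edge $\{ij\}$
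\begin{equation}\label{eq:conf}
	\langle \dot f_j-\dot f_i,f_j-f_i\rangle=\frac{u_i+u_j}{2}\,|f_j-f_i|^2 .
\end{equation}
Its \textbf{change in mean curvature half-density} at an interior vertex $i$ is
\[
	\rho_i=\frac12\sum_j\dot\alpha_{ij}\,|f_j-f_i|,
\]
where $j$ runs over the neighbors of $i$ and $\dot\alpha$ is the change in the dihedral angles.
\end{definition}

For smooth surfaces, conformal deformations are related to the mean curvature half-density through a Dirac operator \cite{Richter,KPP}. Discretizations of this operator were proposed in \cite{CPS,HY}. Lam and Pinkall \cite{LP} found a discrete Dirac operator $\D$ adapted to vertex scaling (Definition~\ref{def:dirac}) and obtained the following result.

\begin{theorem}[{\cite[Theorem 1.4]{LP}}]\label{thm:rho}
Let $f$ be a realization of a triangulated sphere in $\R^3$. Assume that the only infinitesimal conformal deformations with $\rho\equiv0$ are infinitesimal similarities, or equivalently that $\dim\Ker\D=4$. Then every function $\rho:V\to\R$ with $\sum_i\rho_i=0$ is the change in mean curvature half-density of an infinitesimal conformal deformation. This deformation is unique up to adding an infinitesimal similarity.
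\end{theorem}

The proof in \cite{LP}, which is the only one known to us, has two stages. The first is a structure theorem that encodes a conformal deformation by its scale factor and one rotation vector per face. It is derived by assigning rotations to the edges, normalizing them in each face, and solving the closing condition with cotangent identities, as in the planar case \cite{LPplanar}. The second stage computes the adjoint of $\D$ and determines the image of $\D$ from the kernel of the adjoint.

We prove both theorems from the definitions, and shorten both stages.

For the first, let $c$ be the circumcenter of a face. The radial velocities $u_i(f_i-c)$ satisfy \eqref{eq:conf} on that face. Subtracting them from $\dot f$ leaves an isometric deformation of one triangle, which is a Euclidean motion. This is already the structure theorem, and its cotangents merely record the position of $c$. The radial field has appeared before. Lam and Pinkall use it for surfaces inscribed in a sphere \cite[Propositions 4.1 and 9.4]{LP}; see also \cite{IL}. Glickenstein \cite[Section 3]{Glickenstein} computes angle variations from the fact that scaling at one vertex moves it along the line through the center of the triangle. Our observation is that subtracting this field face by face reduces the structure theorem to the familiar isometric case, recalled for instance in \cite[Section 1]{LPiso}.

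For the second stage, we count the equations \eqref{eq:conf}. This count is offered as a heuristic at the start of \cite[Section 8]{LP}, and a similar one is used there to prescribe scale factors \cite[Proposition 1.3]{LP}. We point out that it is a complete proof of Theorem~\ref{thm:rho}: only a lower bound on the dimension is needed, so the equations need not be shown to be independent. The adjoint operator disappears, and $\D$ enters only to compare the two forms of the assumption.

Section~\ref{sec:notation} fixes the notation. The structure theorem is proved in Section~\ref{sec:faces} and Theorem~\ref{thm:rho} in Section~\ref{sec:rho}. The equivalence of the two assumptions is checked in Section~\ref{sec:dirac}. Section~\ref{sec:discussion} comments on higher genus.

\section{Notation}\label{sec:notation}

Throughout, $M=(V,E,F)$ is a finite simplicial complex triangulating a connected oriented surface, possibly with boundary. A \emph{realization} is a map $f:V\to\R^3$ under which no face has collinear vertices. We list the vertices of a face $\{ijk\}$ in positive cyclic order. The two faces at an interior edge from $i$ to $j$ are $\{ijk\}$ on the left and $\{ilj\}$ on the right.

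The face $\{ijk\}$ has unit normal $N_{ijk}$, pointing along $(f_j-f_i)\times(f_k-f_i)$, and circumcenter $c_{ijk}$. By the inscribed angle theorem,
\begin{equation}\label{eq:center}
	\frac{f_i+f_j}{2}-c_{ijk}=\frac{\cot\angle jki}{2}\,(f_j-f_i)\times N_{ijk}.
\end{equation}
The \textbf{dihedral angle} $\alpha_{ij}=\alpha_{ji}\in\R/2\pi\mathbb{Z}$ of an interior edge is defined by
\begin{equation}\label{eq:alpha}
	N_{ilj}=\cos\alpha_{ij}\,N_{ijk}+\sin\alpha_{ij}\;t\times N_{ijk},
	\qquad t=\frac{f_j-f_i}{|f_j-f_i|}.
\end{equation}

A dot denotes the derivative at $s=0$ along $f+s\dot f$, so dotted quantities are linear in $\dot f$. The scale factor of a conformal deformation is determined by $\dot f$, because the three sums $u_i+u_j$ on a face determine $u$ at its vertices. An \textbf{infinitesimal similarity} is a deformation
\[
	\dot f=\lambda f+f\times Z+b,\qquad \lambda\in\R,\quad Z,b\in\R^3 .
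\]

\section{Conformal deformations face by face}\label{sec:faces}

The following is the structure theorem mentioned in the introduction.

\begin{theorem}[{\cite[Theorem 5.1]{LP}}]\label{thm:uZ}
Let $\dot f$ be an infinitesimal conformal deformation with scale factor $u$. There is exactly one $Z:F\to\R^3$ such that for every face $\{ijk\}$, in each of its cyclic orders,
\begin{equation}\label{eq:uZ}
	\dot f_j-\dot f_i=\frac{u_i+u_j}{2}(f_j-f_i)+(f_j-f_i)\times\Big(Z_{ijk}+\frac{\cot\angle jki}{2}(u_j-u_i)N_{ijk}\Big).
\end{equation}
On every interior edge we have
\begin{gather}
	(f_j-f_i)\times\Big(Z_{ijk}-Z_{ilj}+(u_j-u_i)\Big(\frac{\cot\angle jki}{2}N_{ijk}+\frac{\cot\angle ilj}{2}N_{ilj}\Big)\Big)=0,\label{eq:glue}\\
	\dot\alpha_{ij}\,|f_j-f_i|=\langle f_j-f_i,Z_{ijk}-Z_{ilj}\rangle.\label{eq:adot}
\end{gather}
Conversely, on a simply connected surface every solution $(u,Z)$ of \eqref{eq:glue} arises in this way from an infinitesimal conformal deformation, which is unique up to translation.
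\end{theorem}

\begin{proof}
Fix a face with circumcenter $c$, and define the radial field $r:=u\,(f-c)$ on its three vertices. Along each of its edges,
\[
	r_j-r_i=\frac{u_i+u_j}{2}(f_j-f_i)+(u_j-u_i)\Big(\frac{f_i+f_j}{2}-c\Big).
\]
By \eqref{eq:center}, the last term is perpendicular to the edge and equals the cotangent term of \eqref{eq:uZ}. Hence $r$ satisfies \eqref{eq:conf} on the face, and \eqref{eq:uZ} says precisely that
\begin{equation}\label{eq:face}
	\dot f=u\,(f-c_{ijk})+f\times Z_{ijk}+\mathrm{const}\qquad\text{on the vertices of }\{ijk\}.
\end{equation}

Now $\dot f-r$ preserves the three edge lengths to first order. A triangle is infinitesimally rigid: the length conditions are three independent equations on nine unknowns, and the Euclidean motions $f\times Z+b$ already form a six-dimensional space of solutions. So \eqref{eq:face} holds for exactly one $Z_{ijk}$.

On an interior edge, each of the two adjacent faces gives an expression \eqref{eq:uZ} for $\dot f_j-\dot f_i$. Their difference is the left side of \eqref{eq:glue}, which therefore vanishes. Conversely, if $(u,Z)$ solves \eqref{eq:glue}, the two expressions agree and define a discrete $1$-form. It is closed, since \eqref{eq:face} provides a primitive on each face. On a simply connected surface it has a primitive $\dot f$, unique up to translation. Taking the inner product of \eqref{eq:uZ} with $f_j-f_i$ gives \eqref{eq:conf}.

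It remains to prove \eqref{eq:adot}. The radial field keeps the vertices in the plane of the face, so only the rotation in \eqref{eq:face} moves the normal. Thus $\dot N=N\times Z$ on each face. For a unit vector $t\perp N$ this gives $\langle\dot N,t\times N\rangle=-\langle t,Z\rangle$. Differentiate \eqref{eq:alpha} and take the inner product with $t\times N_{ilj}=-\sin\alpha_{ij}\,N_{ijk}+\cos\alpha_{ij}\,t\times N_{ijk}$. Since $N_{ijk}$ and $t\times N_{ijk}$ stay orthonormal, we obtain
\[
	\dot\alpha_{ij}=\langle\dot N_{ilj},t\times N_{ilj}\rangle-\langle\dot N_{ijk},t\times N_{ijk}\rangle=\langle t,Z_{ijk}-Z_{ilj}\rangle. \qedhere
\]
\end{proof}

\section{Prescribing the change in mean curvature half-density}\label{sec:rho}

The condition on $\rho$ in Theorem~\ref{thm:rho} is the classical Schl\"afli formula. We derive it as in \cite[Corollary 7.1]{LP}.

\begin{corollary}\label{cor:schlafli}
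Every infinitesimal conformal deformation of a closed surface has $\sum_i\rho_i=0$.
\end{corollary}

\begin{proof}
We sum \eqref{eq:adot} over the edges and collect the terms of each face:
\[
	\sum_{i\in V}\rho_i=\sum_{\{ij\}\in E}\dot\alpha_{ij}|f_j-f_i|
	=\sum_{\{ijk\}\in F}\langle(f_j-f_i)+(f_k-f_j)+(f_i-f_k),Z_{ijk}\rangle=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
We use the first form of the assumption; Proposition~\ref{prop:kernel} shows that the second is equivalent to it. Let $C$ be the space of infinitesimal conformal deformations. As $\dot f$ determines $u$, we may regard $C$ as the solution space of the $|E|$ homogeneous linear equations \eqref{eq:conf} in the $4|V|$ unknowns $(\dot f,u)$. A triangulated sphere has $|E|=3|V|-6$, so
\[
	\dim C\ge 4|V|-|E|=|V|+6 .
\]
By Corollary~\ref{cor:schlafli}, the linear map $\dot f\mapsto\rho$ sends $C$ into the space
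\[
	H=\Big\{\rho:V\to\R\ \Big|\ \sum_i\rho_i=0\Big\},\qquad \dim H=|V|-1 .
\]
By assumption its kernel consists of infinitesimal similarities, and so has dimension at most $7$. Its rank is therefore at least $|V|-1$, and it maps $C$ onto $H$. Two deformations with the same $\rho$ differ by an element of the kernel, hence by an infinitesimal similarity.
\end{proof}

\section{The kernel of the Dirac operator}\label{sec:dirac}

\begin{definition}[{\cite[Definition 8.1]{LP}}]\label{def:dirac}
On a closed surface, the \textbf{discrete Dirac operator} $\D$ sends a pair of functions $u:V\to\R$ and $Z:F\to\R^3$ to the pair $(\rho,U)$ given by
\begin{align*}
	\rho_i&=\frac12\sum_j\langle f_j-f_i,Z_{ijk}-Z_{ilj}\rangle,\\
	U_{ij}&=(u_j-u_i)(c_{ijk}-c_{ilj})-(f_j-f_i)\times(Z_{ijk}-Z_{ilj}).
\end{align*}
\end{definition}

\begin{proposition}\label{prop:kernel}
A realization of a triangulated sphere has $\dim\Ker\D=4$ if and only if all its infinitesimal conformal deformations with $\rho\equiv0$ are infinitesimal similarities.
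\end{proposition}

\begin{proof}
Computed from \eqref{eq:face}, the difference of the two expressions for $\dot f_j-\dot f_i$ is $-U_{ij}$. Hence $U\equiv0$ is equation \eqref{eq:glue}. In that case, by \eqref{eq:adot}, the first component of $\D(u,Z)$ is the change in mean curvature half-density. So Theorem~\ref{thm:uZ} identifies $\Ker\D$ with the space of conformal deformations with $\rho\equiv0$, modulo translations. The constant pairs $(u,Z)$ form a four-dimensional subspace of $\Ker\D$, and by \eqref{eq:face} they correspond exactly to the infinitesimal similarities. The claim follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

The count in Section~\ref{sec:rho} also gives information without any assumption on the genus or the kernel. A closed surface of genus $g$ has $|E|=3|V|-6+6g$, and so $\dim C\ge|V|+6-6g$, as noted in \cite{LPiso}. The deformations with $\rho\equiv0$, taken modulo translations, still inject into $\Ker\D$. Hence the attainable functions $\rho$ form a subspace of $H$ of codimension at most
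\[
	6g+\dim\Ker\D-4 .
\]
Theorem~\ref{thm:rho} is the case in which this number is zero. When it is positive, the count bounds the number of obstructions but does not identify them. For $\dim\Ker\D=4$ they are described in \cite[Section 10]{LP} by means of the adjoint operator, and we have not reproved that description here.

\end{document}
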